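\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Universal modules and exact functors]{Universal modules and exact functors for mod $p$ representations of $\GL_n(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F\neq\Qp$ be a $p$-adic field and let $n\geq 2$. We prove that an exact functor on smooth mod $p$ representations of $\GL_n(F)$ which takes finitely generated representations to noetherian objects must annihilate all of them. In particular, there is no non-trivial exact Langlands functor attaching coherent sheaves to finitely generated representations. The reason is a self-similarity: the compact induction of a weight has as a subquotient the direct sum of infinitely many copies of itself, and of the compact inductions of all other weights with the same central character. For $\GL_2(F)$ we deduce a dichotomy. A finitely presented representation is either admissible, or has as a subquotient every countable dimensional representation with the same central character that is generated by its pro-$p$-Iwahori invariants. There is no restriction on $p$, on the ramification of $F$, or on the weights.
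\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $F$ be a finite extension of $\Qp$. Barthel and Livn\'e \cite{bl} reduced the classification of irreducible mod $p$ representations of $\GL_2(F)$ with a central character to the study of the universal modules
\[\tau_\sigma=\frac{\ind_{KZ}^{\GL_2(F)}\sigma}{(T)}.\]
Here $K$ is the standard maximal compact subgroup, $Z$ is the center, $\sigma$ is a weight (an irreducible smooth representation of $K$, extended to $KZ$), and $T$ is the spherical Hecke operator.

When $F=\Qp$, the module $\tau_\sigma$ is irreducible \cite{bre}, and the resulting theory is one of abelian categories. Colmez's functor to Galois representations is exact \cite{col}. For $p\geq5$, finitely generated representations with a central character are noetherian, and their category localizes over a chain of projective lines \cite{deg}; see also \cite{as}.

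When $F\neq\Qp$, the module $\tau_\sigma$ is not admissible \cite{sch,hen,wu}, and none of its irreducible quotients is finitely presented \cite{schr,wu}. Anandavardhanan and Jana \cite{aj} imposed further relations by means of the Iwahori-Hecke operators, obtaining the quotient
\[\pi_r=\frac{\ind_{IZ}^{\GL_2(F)}\chi_r}{({\rm Ker}\,T_{-1,0},{\rm Ker}\,T_{1,2})},\]
and found that its pro-$p$-Iwahori invariants are still infinite dimensional.

These results leave room for the hope that the excess can be discarded. One would look for an exact functor, to Galois representations or to coherent sheaves on a space of them, which kills the unwanted representations and has finite values on the universal modules. In this paper we show that there is no such functor, whatever the target category. The obstruction is that the universal modules reproduce themselves among their own subquotients.

We need some notation. Let $\cO$ be the ring of integers of $F$, let $\varpi$ be a uniformizer, let $\Fq$ be the residue field with $q=p^f$, and let $e$ be the ramification index. The coefficient field $k$ is any algebraic extension of $\Fq$. Put $G=\GL_n(F)$ with $n\geq2$ and $K=\GL_n(\cO)$. Let $I\supset I(1)$ be the standard Iwahori and pro-$p$-Iwahori subgroups. Let $\Lambda$ be either the trivial group or the central subgroup $\varpi^{\mathbb Z}$. All representations are smooth and trivial on $\Lambda$.

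For a smooth character $\zeta:\cO^\times\to k^\times$, let $\Mod_\zeta$ be the category of representations of $G$ on which the scalar matrices in $K$ act by $\zeta$. We call a weight $\sigma$ a \emph{$\zeta$-weight} if these matrices act on it by $\zeta$, and we put
\[V_\sigma=\ind_{K\Lambda}^G\sigma.\]

\begin{theorem}\label{thm-self}
Let $F\neq\Qp$ and let $\sigma,\sigma_1,\sigma_2,\dots$ be $\zeta$-weights, not necessarily distinct. Then $\bigoplus_{i\geq1}V_{\sigma_i}$ is a subquotient of $V_\sigma$.
\end{theorem}

For $n=2$ and $\Lambda=\varpi^{\mathbb Z}$ we have $K\Lambda=KZ$. A representation is \emph{finitely presented} if it is the cokernel of a map between compact inductions of finite dimensional representations of $KZ$. The finitely presented objects of $\Mod_\zeta$ form an abelian subcategory $\Mod_\zeta^{\rm fp}$. This is Shotton's theorem \cite{sho} when $k$ is finite, and the general case follows by descent to a finite subfield.

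\begin{theorem}\label{thm-dich}
Let $F\neq\Qp$, $n=2$ and $\Lambda=\varpi^{\mathbb Z}$. For $V\in\Mod_\zeta^{\rm fp}$, exactly one of the following holds:
\begin{enumerate}
\item $V$ is admissible;
\item every object of $\Mod_\zeta$ which has countable dimension and is generated by its $I(1)$-invariants is a subquotient of $V$.
\end{enumerate}
\end{theorem}

The second case contains every $\tau_\sigma$, and also the representations $\pi_r$ of the main theorem of \cite{aj} (cf.\ \S\ref{pir}). We can now state our main result.

\begin{theorem}\label{thm-main}
Let $F\neq\Qp$ and let $\mathcal A$ be an abelian category. The functors below may be covariant or contravariant.
\begin{enumerate}
\item Let $\Phi:\Mod_\zeta\to\mathcal A$ be exact. If $\Phi(V_\sigma)$ is noetherian or artinian for one $\zeta$-weight $\sigma$, then $\Phi$ vanishes on every finitely generated representation, and in particular on every irreducible one.
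\item Let $n=2$ and $\Lambda=\varpi^{\mathbb Z}$, and let $\Phi:\Mod_\zeta^{\rm fp}\to\mathcal A$ be exact. If $\Phi(V)$ is noetherian or artinian for one non-admissible $V$, then $\Phi=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Emerton, Gee and Hellmann \cite{egh} conjecture a fully faithful functor from a derived category of smooth representations to a derived category of coherent sheaves on the Emerton-Gee stack. They do not predict that it is $t$-exact. Theorem \ref{thm-main} shows that the passage to derived categories is unavoidable for every $F\neq\Qp$. One does not recover exactness by giving up faithfulness, by localizing or completing on the Galois side, or by changing the stack.

For $n=2$, the non-existence of a \emph{faithful} exact functor with noetherian values already follows from \cite{schr,wu}, which show that $V_\sigma$ is not noetherian. The content of Theorem \ref{thm-main} is that no finitely generated representation survives.
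\end{remark}

\begin{remark}
The hypothesis on $F$ is needed, since for $\GL_2(\Qp)$ the identity functor has noetherian values \cite{deg}. The theorem says nothing about functors defined only on admissible representations, such as the exact functor of \cite{bhhms}.
\end{remark}

\begin{remark}
The closest earlier result on subquotients is due to Feng, Lee, Li, McDonald and Reddy \cite{fllmr}. For unramified $F$ and suitable generic weights, they use global methods to find infinitely many principal series among the subquotients of a universal supersingular module. Our arguments are local.
\end{remark}

Applying Theorem \ref{thm-main} (1) to $\Hom_G(-,\Omega)$, and Theorem \ref{thm-main} (2) to a Serre quotient functor, we get the following.

\begin{corollary}\label{cor}
Let $F\neq\Qp$.
\begin{enumerate}
\item If $\Omega\neq0$ is injective in $\Mod_\zeta$, then for every $\zeta$-weight $\sigma$ the $\End_G(\Omega)$-module $\Hom_K(\sigma,\Omega)$ is neither noetherian nor artinian.
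\item For $n=2$ and $\Lambda=\varpi^{\mathbb Z}$, every proper Serre subcategory of $\Mod_\zeta^{\rm fp}$ consists of admissible representations.
\end{enumerate}
\end{corollary}

The paper is organized as follows. Section \ref{basic} recalls two known results on weights. Section \ref{prelim} studies the cohomology of the compact unipotent subgroup of $\GL_2(F)$ at the generic point of its Hecke operator. This is a variant of Emerton's derived ordinary parts \cite{eme}, and the idea of applying this cohomology to universal modules is due to Schraen \cite{schr}. The three theorems are proved in Section \ref{proofs}, where the key step is Proposition \ref{double}.

\section{Two basic results}\label{basic}

We write $X\preceq Y$ if every finitely generated subrepresentation of $X$ is isomorphic to a subquotient of $Y$. A finitely generated subquotient of $Y$ is a quotient of a finitely generated subrepresentation of $Y$, so this relation is transitive. It is compatible with finite direct sums. It is also preserved by exact functors that commute with directed unions, such as parabolic induction.

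Let $B=HN$ be the upper triangular Borel subgroup, with $H$ the diagonal torus, and let $\overline B=H\overline N$ be its opposite. Put $H_0=H\cap K$ and $H_1=H\cap I(1)$. For a weight $\sigma$, the group $H_0$ acts on the line $\sigma^{I(1)}$ by a character $\chi_\sigma$. For a character $\chi$ of $H_0$ we define the universal principal series
\[\cP(\chi)=\Ind_{\overline B}^GW_\chi,\qquad W_\chi=\ind_{H_0\Lambda}^H\chi.\]
The first result compares it with the compact inductions.

\begin{theorem}[Barthel-Livn\'e, Herzig, Henniart-Vign\'eras]\label{compare}
Let $\chi$ be a character of $H_0$. Let $\sigma(\chi)$ be the weight whose line of $I(1)$-invariants has character $\chi$ and has stabilizer $I$ in $K$.
\begin{enumerate}
\item $\cP(\chi)$ is the union of an increasing sequence of subrepresentations isomorphic to $V_{\sigma(\chi)}$.
\item If $\chi_\sigma=\chi$, there are embeddings $V_{\sigma(\chi)}\hookrightarrow V_\sigma\hookrightarrow\cP(\chi)$.
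\end{enumerate}
In particular, $V_\sigma\preceq\cP(\chi_\sigma)\preceq V_\sigma$ for every weight $\sigma$.
\end{theorem}

\begin{proof}
Suppose first that $\Lambda=1$ and $k=\overline{\mathbb F}_p$. By \cite[\S 6]{her}, there is a non-zero map $V_{\sigma'}\to V_\sigma$, supported on a single double coset, whenever $\chi_{\sigma'}=\chi_\sigma$. Moreover, every non-zero map $V_{\sigma'}\to V_\sigma$ is injective. By \cite[Theorem 1.2]{hv}, the natural map $V_\sigma\to\cP(\chi_\sigma)$ becomes injective after inverting one non-zero Hecke operator, and it becomes bijective if $\sigma=\sigma(\chi)$. This gives (1) and (2).

All these maps are defined over $\Fq$. They are also homogeneous for the gradings by the valuation of the determinant. The scalar $\varpi$ shifts degrees by $n$, so taking $\varpi^{\mathbb Z}$-coinvariants is exact on graded representations. The general case follows.
\end{proof}

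From here until \S\ref{glntext} we take $n=2$. Then $\sigma(\chi)$ is the unique weight of dimension greater than $1$ with character $\chi$. Put
\[u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad t=\begin{pmatrix}\varpi&0\\0&1\end{pmatrix},\quad w=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \beta=\begin{pmatrix}0&1\\\varpi&0\end{pmatrix}.\]
Thus $t=w\beta$. Write $\chi^s$ for the conjugate of $\chi$ by $w$. Let $N_m=u(\varpi^m\cO)$, and let $\overline N_m$ be its transpose. On the $N_0$-invariants of a representation we have the operator
\[Ux=\sum_{u\in N_0/N_1}utx,\]
which commutes with $H_0$. The second result is also well known; compare \cite[Lemma 4.1]{pas}.

\begin{lemma}\label{weight}
Let $X$ be a representation of $G$, and let $x\in X^{N_0}$ be a vector on which $H_0$ acts by $\chi$. For all large $m$, there is a $K$-map $\sigma(\chi)\to X$ sending a generator of $\sigma(\chi)^{I(1)}$ to $U^mx$.
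\end{lemma}

\begin{proof}
Suppose that $x$ is fixed by $N_0H_1\overline N_j$ with $j\geq2$. Then $tx$ is fixed by $N_1H_1\overline N_{j-1}$. The left cosets of this group in $N_0H_1\overline N_{j-1}$ are represented by $N_0/N_1$, so $Ux$ is fixed by $N_0H_1\overline N_{j-1}$.

Hence, for large $m$, the group $I$ acts on $y=U^{m-1}x$ by $\chi$, and on $\beta y$ by $\chi^s$. Now $Uy=\sum_uuw\beta y$ is the image of the vector $\sum_uuw\otimes1$ of $k[K]\otimes_{k[I]}\chi^s$. By \cite{cl}, this $I(1)$-invariant vector generates a copy of $\sigma(\chi)$.
\end{proof}

\section{Preliminaries on unipotent cohomology}\label{prelim}

Let $z$ be the image of the scalar $\varpi$ in $G/\Lambda$. Put $A=k[U]$ if $z=1$, and $A=k[U,z^{\pm1}]$ otherwise. Let $L$ be the fraction field of $A$.

Let $X$ be a smooth representation of the monoid generated by $N_0$, $H_0$, $t$ and $z^{\pm1}$. As in \cite[\S 3.1]{eme}, the operator $U^m$ acts on smooth cohomology by
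\[H^i(N_0,X)\xrightarrow{\ t^m\ }H^i(N_m,X)\xrightarrow{\ \rm cores\ }H^i(N_0,X).\]
We define
\[J^i(X)=L\otimes_AH^i(N_0,X).\]
The $J^i$ form a $\delta$-functor with values in smooth $L$-representations of $H_0$. In particular, $J^0$ is left exact.

The group $H_0$ is the product of the pro-$p$ group $H_1$ and the group $(\Fq^\times)^2$ of Teichm\"uller lifts, and the latter acts diagonalizably. We say that $\chi$ \emph{occurs} in a smooth representation of $H_0$ if the $\chi$-eigenspace of $(\Fq^\times)^2$ is non-zero. Taking $H_1$-invariants in this eigenspace then gives an $H_0$-eigenvector with character $\chi$.

We first compute $J^i$ on compact inductions. For related computations, see \cite{schr,wu} and the work on derived Satake transforms in \cite{hey,bjps}.

\begin{lemma}\label{Jind}
For every weight $\sigma$, there is an $H_0$-equivariant isomorphism
\[J^i(V_\sigma)\simeq L\otimes_kH^i(N_0,\sigma).\]
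In particular, $J^0(V_\sigma)$ is the line spanned by $\sigma^{I(1)}$.
\end{lemma}

\begin{proof}
By the Iwasawa decomposition, $V_\sigma$ is the direct sum of the spaces $z'u(x)t^m\sigma$, for $z'\in z^{\mathbb Z}$, $m\in\mathbb Z$ and $x\in F/\varpi^m\cO$. Let $V^+$ be the sum of those with $m\geq0$ and $x\in\cO$. It is stable under the monoid.

Each vector of $V_\sigma/V^+$ is killed by a power of $t$, and a smooth cocycle on $N_0$ takes finitely many values. So $U$ is locally nilpotent on the cohomology of $V_\sigma/V^+$, and $J^i(V_\sigma)=J^i(V^+)$.

As a representation of $N_0$,
\[V^+=\bigoplus_{z',\,m\geq0}z'\Ind_{N_m}^{N_0}(t^m\sigma).\]
By Shapiro's lemma, $z'U^m$ maps $H^i(N_0,\sigma)$ isomorphically onto the cohomology of the summand indexed by $(z',m)$. Hence $H^i(N_0,V^+)=A\otimes_kH^i(N_0,\sigma)$.
\end{proof}

Next we turn to the principal series. Part (1) below is the analogue of the vanishing of the first derived ordinary part of a principal series for $F\neq\Qp$ \cite{eme,hau}.

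\begin{lemma}\label{JP}
\begin{enumerate}
\item If $F\neq\Qp$, then $J^1(\cP(\chi))=0$.
\item If $R$ is a non-zero subrepresentation of $\cP(\chi_1)\oplus\dots\oplus\cP(\chi_s)$, then $J^0(R)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be a finite direct sum of representations $W_\chi$. The Bruhat decomposition $G=\overline BN\sqcup\overline Bw$ gives an exact sequence of representations of $B$
\[0\to C_c^\infty(N,W)\to\Ind_{\overline B}^GW\to Q\to0,\]
in which $N$ acts trivially on $Q$.

(1) The first term is a direct sum of copies of $C^\infty(N_0,W)$, so it is $N_0$-acyclic. Thus $H^1(N_0,\Ind_{\overline B}^GW)$ embeds in
\[H^1(N_0,Q)=\Hom(\cO/p\cO,Q).\]
The transfer from $\cO$ to $\varpi\cO$ is multiplication by $q$. Therefore
\[(U\lambda)(x)=t\cdot\lambda(q\varpi^{-1}x).\]
The valuation of $q\varpi^{-1}$ is $ef-1$, which is positive because $F\neq\Qp$. Hence $U^e=0$ on this space.

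(2) Suppose that $R\cap C_c^\infty(N,W)=0$. Then $N$ acts trivially on $R$, and so does its normal closure ${\rm SL}_2(F)$. Choose $\phi\in R$ with $\phi(1)\neq0$. Then $\phi(1)$ is fixed by $\diag(\varpi,\varpi^{-1})$. This is impossible, since $\phi(1)$ has finite support in $H/H_0\Lambda$, where this element has infinite order.

So $R$ contains a non-zero $\phi\in C_c^\infty(N,W)$. After applying a power of $t$, we may assume that $\phi$ is supported on $N_0$. The space $k[N_0]\phi$ contains a non-zero $N_0$-invariant vector, which has the form $1_{N_0}\otimes y$ with $y\in W$. We have
\[U(1_{N_0}\otimes y)=1_{N_0}\otimes ty.\]
As $W$ is free over the domain $k[t^{\mathbb Z}z^{\mathbb Z}]$, this vector is not $A$-torsion.
\end{proof}

The last result of this section converts $J^0$ into subrepresentations.

\begin{proposition}\label{embed}
Let $X$ be a representation of $G$. Suppose that $J^0(X)$ contains $L$-linearly independent $H_0$-eigenvectors with characters $\chi_1,\dots,\chi_s$. Then $V_{\sigma(\chi_1)}\oplus\dots\oplus V_{\sigma(\chi_s)}$ embeds in $X$.
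\end{proposition}

\begin{proof}
After clearing denominators, the eigenvectors come from vectors $x_i\in X^{N_0}$. The vectors $hx_i-\chi_i(h)x_i$, for $h\in H_0$, are finite in number and $A$-torsion. Multiplying the $x_i$ by a non-zero element of $A$, we may assume that they all vanish.

By Lemma \ref{weight} and Frobenius reciprocity, for large $m$ there is a $G$-map
\[\psi:\bigoplus_iV_{\sigma(\chi_i)}\to X\]
sending a generator of $\sigma(\chi_i)^{I(1)}$ to $U^mx_i$. By Lemma \ref{Jind}, the map $J^0(\psi)$ is injective, so $J^0({\rm Ker}\,\psi)=0$. By Theorem \ref{compare}, ${\rm Ker}\,\psi$ embeds in $\bigoplus_i\cP(\chi_i)$. It is therefore zero, by Lemma \ref{JP} (2).
\end{proof}

\section{Proofs of Theorems \ref{thm-self}, \ref{thm-dich} and \ref{thm-main}}\label{proofs}

Throughout this section $F\neq\Qp$. For any embedding $V_\sigma\subset\cP(\chi_\sigma)$, Lemmas \ref{Jind} and \ref{JP} (1) give an $H_0$-equivariant surjection
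\begin{equation}\label{surj}
J^0\bigl(\cP(\chi_\sigma)/V_\sigma\bigr)\twoheadrightarrow L\otimes_kH^1(N_0,\sigma).
\end{equation}
Combining this with Proposition \ref{embed} and Theorem \ref{compare}, we see that
\begin{equation}\label{move}
\chi'\text{ occurs in }H^1(N_0,\sigma)\quad\Longrightarrow\quad\cP(\chi')\preceq\cP(\chi_\sigma).
\end{equation}

\subsection{Changing the character}

Let $\delta$ be the character of $H_0$ sending $\diag(a,d)$ to the reduction of $a/d$. A weight is a twist, by a power of the determinant, of
\[\bigotimes_{j=0}^{f-1}{\rm Sym}^{r_j}k^2\circ{\rm Frob}^j,\qquad 0\leq r_j\leq p-1.\]
We call $r_0,\dots,r_{f-1}$ its digits. The classes in the next lemma correspond to invariants of $\tau_\sigma$ found in \cite{sch,hen,wu}.

\begin{lemma}\label{H1}
Let $\sigma$ be a weight with digits $r_j$, and put $\chi=\chi_\sigma$.
\begin{enumerate}
\item $\dim_kH^1(N_0,\sigma)\geq[F:\Qp]\geq2$.
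\item If $e\geq2$, then $\chi\delta^{-1}$ occurs in $H^1(N_0,\sigma)$.
\item If $e=1$, then $\chi\delta^{-(r_l+1)p^l}$ occurs in $H^1(N_0,\sigma)$ for $0\leq l\leq f-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring $k[[N_0]]$ is regular local of dimension $[F:\Qp]$. Let $\mathfrak m$ be its maximal ideal. Since $\sigma^{N_0}$ is a line, the dual of $\sigma$ is $k[[N_0]]/\mathfrak a$ for an $\mathfrak m$-primary ideal $\mathfrak a$. The space $H^1(N_0,\sigma)$ is dual to $\mathfrak a/\mathfrak m\mathfrak a$, and Krull's height theorem gives the bound.

For (2) and (3), write $x\in\cO$ as $[x_0]+[x_1]\varpi+\cdots$, using $p$ in place of $\varpi$ if $e=1$. Send $v\in\sigma$ to the function on $\cO$ whose value at $x$ is the coefficient of the highest weight vector in $u(x)v$. This identifies $\sigma$ with the span in $C^\infty(\cO,k)$ of the monomials
\[\prod_jx_0^{i_jp^j},\qquad0\leq i_j\leq r_j.\]
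The group $N_0$ acts by translation, and $h=\diag(a,d)\in H_0$ acts by $(h\phi)(x)=\chi(h)\phi(xd/a)$. The space $C^\infty(\cO,k)$ is acyclic and its invariants lie in $\sigma$. Hence
\[H^1(N_0,\sigma)=\bigl(C^\infty(\cO,k)/\sigma\bigr)^{N_0}.\]
The functions $x_0^i$ and $x_1^i$ have character $\chi\delta^{-i}$ under $(\Fq^\times)^2$.

(2) If $e\geq2$, the function $x_1$ is additive, so its translates differ from it by constants. It does not lie in $\sigma$.

(3) Suppose that $r_l\leq p-2$. The function $x_0^{(r_l+1)p^l}$ does not lie in $\sigma$. Its translates differ from it by polynomials in $x_0^{p^l}$ of degree at most $r_l$, and these lie in $\sigma$.

Suppose that $r_l=p-1$. Addition of Witt vectors gives
\[(x+y)_1^p=x_1^p+y_1^p+P(x_0,y_0),\qquad P(X,Y)=\frac{X^p+Y^p-(X+Y)^p}{p}.\]
So the translates of $x_1^{p^{l+1}}$ differ from it by polynomials in $x_0^{p^l}$ of degree at most $p-1$. These lie in $\sigma$, while $x_1^{p^{l+1}}$ does not.
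\end{proof}

\begin{proposition}\label{connect}
For all $\chi$ and all $i\in\mathbb Z$, we have $\cP(\chi\delta^i)\preceq\cP(\chi)$.
\end{proposition}

\begin{proof}
The order of $\delta$ is finite and prime to $p$. So it suffices to treat either $i=-1$ for all $\chi$, or $i=-p$ for all $\chi$. If $e\geq2$, the case $i=-1$ follows from (\ref{move}) and Lemma \ref{H1} (2).

Let $e=1$, so that $f\geq2$. We treat $i=-p$ by means of (\ref{move}) and Lemma \ref{H1} (3). Choose $\sigma$ with $\chi_\sigma=\chi$. If $r_0=p-1$, take $l=0$. If $r_1=0$, take $l=1$.

In the remaining case, $l=0$ gives $\cP(\chi')\preceq\cP(\chi)$ for $\chi'=\chi\delta^{-(r_0+1)}$. The character $\chi'$ sends $\diag(a,a^{-1})$ to the reduction of $a^{r'}$, where
\[r'=\sum_jr_jp^j-2(r_0+1)=(p-2-r_0)+(r_1-1)p+\sum_{j\geq2}r_jp^j.\]
Thus $\chi'=\chi_{\sigma'}$ for a weight $\sigma'$ with digits $p-2-r_0,\ r_1-1,\ r_2,\dots$. Taking $l=0$ for $\sigma'$, we reach the character $\chi'\delta^{-(p-1-r_0)}=\chi\delta^{-p}$.
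\end{proof}

\subsection{Doubling}

By (\ref{surj}) and Lemma \ref{H1} (1), the space $J^0(\cP(\chi_\sigma)/V_\sigma)$ has dimension at least two. It need not contain two independent eigenvectors, because $H_1$ may act non-trivially. We get around this by passing to a further quotient.

\begin{proposition}\label{double}
For all $\chi$, we have $\cP(\chi)\oplus\cP(\chi)\preceq\cP(\chi)$.
\end{proposition}

\begin{proof}
Put $X=\cP(\chi)/V_{\sigma(\chi)}$, so that $\dim_LJ^0(X)\geq2$. By Proposition \ref{embed}, $X$ has a subrepresentation $Y\simeq V_{\sigma(\chi')}$ for some $\chi'$.

We claim that $Y$ has a subrepresentation $Y'\simeq Y$ with $J^0(Y/Y')\neq0$. Write $\cP(\chi')$ as the union of $Y_0\subset Y_1\subset\cdots$ with all $Y_m\simeq Y$, as in Theorem \ref{compare}. By (\ref{surj}), the quotient $\cP(\chi')/Y_0$ has an $N_0$-invariant vector which is not $A$-torsion. This vector lies in some $Y_m/Y_0$. Transporting the inclusion $Y_0\subset Y_m$ to $Y$ proves the claim.

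Consider two $H_0$-stable subspaces of $J^0(X/Y')$:
\[E_1=J^0(Y/Y'),\qquad E_2={\rm Im}\bigl(J^0(X)\to J^0(X/Y')\bigr).\]
We have $E_1\neq0$ by the claim. By Lemma \ref{Jind}, the spaces $J^0(Y')\subset J^0(Y)$ are lines, so they are equal. In particular, $E_2\simeq J^0(X)/J^0(Y')$ is non-zero.

Suppose that $\xi\in J^0(X)$ maps into $E_1$. Then $\xi$ maps to zero in $J^0(X/Y)$. Hence it lies in $J^0(Y)=J^0(Y')$, and its image in $J^0(X/Y')$ is zero. This shows that $E_1\cap E_2=0$.

Choose eigenvectors in $E_1$ and $E_2$, with characters $\chi_1$ and $\chi_2$. They are independent, so Proposition \ref{embed} gives
\[V_{\sigma(\chi_1)}\oplus V_{\sigma(\chi_2)}\hookrightarrow X/Y'.\]
Each $\chi_j$ agrees with $\chi$ on scalar matrices, so it differs from $\chi$ by a power of $\delta$. By Proposition \ref{connect} and Theorem \ref{compare}, we have $\cP(\chi)\preceq V_{\sigma(\chi_j)}$ for $j=1,2$. Since $X/Y'$ is a quotient of $\cP(\chi)$, the result follows.
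\end{proof}

\subsection{Proof of Theorem \ref{thm-self}}\label{glntext}

Now let $n\geq2$ be arbitrary. We first show that
\begin{equation}\label{gln}
\cP(\chi')\oplus\cP(\chi)\preceq\cP(\chi)
\end{equation}
whenever $\chi$ and $\chi'$ agree on scalar matrices. For $n=2$ this follows from Propositions \ref{connect} and \ref{double}, for both choices of $\Lambda$.

Let $n\geq3$. Let $\delta_i$ be the character of $H_0$ given by the $i$-th simple root, and let $M\simeq\GL_2(F)\times(F^\times)^{n-2}$ be the corresponding Levi subgroup. We have
\[M/\Lambda\simeq\GL_2(F)\times C,\]
where $C=(F^\times)^{n-2}$ if $\Lambda=1$, and $C=(F^\times)^{n-3}\times\cO^\times$ otherwise. Induction in stages gives
\[\cP(\chi)=\Ind_{M\overline B}^G(\cP_2\otimes W').\]
Here $\cP_2$ is a universal principal series of $\GL_2(F)$, formed with $\Lambda=1$, and $W'$ is a representation of $C$. Multiplying $\chi$ by a power of $\delta_i$ leaves $W'$ unchanged and multiplies the character of $\cP_2$ by the same power of $\delta$.

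The functor $\Ind_{M\overline B}^G(-\otimes W')$ preserves $\preceq$. So the case $n=2$ gives
\[\cP(\chi\delta_i^{\pm1})\preceq\cP(\chi)\quad\text{and}\quad\cP(\chi)\oplus\cP(\chi)\preceq\cP(\chi).\]
The $\delta_i$ generate the group of characters of $H_0$ that are trivial on scalars. This proves (\ref{gln}).

By Theorem \ref{compare} and (\ref{gln}), we have $V_{\sigma_i}\oplus V_\sigma\preceq V_\sigma$. The left side is finitely generated, so it is a subquotient of $V_\sigma$. We now iterate, starting from $R_0=0$ and $S_0=V_\sigma$. Given $R_{i-1}\subset S_{i-1}$ with quotient isomorphic to $V_\sigma$, we find subrepresentations $R_i$, $S_i$, $Y_i$ between them such that
\[Y_i\cap S_i=R_i,\qquad Y_i/R_i\simeq V_{\sigma_i},\qquad S_i/R_i\simeq V_\sigma.\]
Put $R=\bigcup_iR_i$. It is contained in every $S_i$.

Suppose that $y_i+y_{i+1}+\dots+y_m\in R$ with $y_j\in Y_j$. Since $Y_j\subset S_i$ for $j>i$, we get $y_i\in Y_i\cap S_i=R_i$. It follows that the natural map $\bigoplus_iY_i/R_i\to V_\sigma/R$ is injective. This proves Theorem \ref{thm-self}.\qed

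\subsection{Proof of Theorem \ref{thm-dich}}

Here $n=2$ and $\Lambda=\varpi^{\mathbb Z}$. We identify $G/KZ$ with the set of vertices of the Bruhat-Tits tree, and write $o$ for the trivial coset. We need two lemmas. The first cuts the tree at an edge, as in Hu's work on canonical diagrams \cite{hu}.

\begin{lemma}\label{nonadm}
If $V$ is finitely presented and not admissible, then $J^0(V)\neq0$.
\end{lemma}

\begin{proof}
Write $V$ as the cokernel of $\ind_{KZ}^GX_1\to\ind_{KZ}^GX_0$, with $X_0$ and $X_1$ finite dimensional. For a set $S$ of vertices, let $V(S)$ be the sum of the images in $V$ of the spaces $gX_0$ with $go\in S$. Removing the edge $\{o,\beta o\}$ splits the vertices into the two $I$-stable sets
\[S^+=\{ut^io: u\in N_0,\ i\geq0\}\quad\text{and}\quad S^-=\beta S^+.\]
Put $V^\pm=V(S^\pm)$ and $D=V^+\cap V^-$.

Only finitely many translates of the image of $X_1$ have support meeting both $S^+$ and $S^-$. The space $D$ is spanned by the images of the $S^+$-parts of these translates, so it is finite dimensional. As $I(1)$ is topologically finitely generated, $H^1(I(1),D)$ is finite dimensional too.

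Since $V$ is not admissible, $V^{I(1)}$ is infinite dimensional. The sequence
\[0\to D\to V^+\oplus V^-\to V\to0\]
is exact, and $\beta$ interchanges $V^+$ and $V^-$. So $(V^+)^{I(1)}$ is infinite dimensional.

Let $V_m^+=V(\{ut^io:u\in N_0,\ 0\leq i\leq m\})$, and choose $m_0$ with $D\subset V_{m_0}^+$. We claim that if $m>m_0$ and $x\in V_m^+\smallsetminus V_{m-1}^+$ is $N_0$-invariant, then $Ux\in V_{m+1}^+\smallsetminus V_m^+$. Otherwise we could write
\[\sum_{u\in N_0/N_1}utx=y+\sum_{u\in N_0/N_1}uty_u,\qquad y\in V_0^+,\quad y_u\in V_{m-1}^+.\]
The vertex $o$ and the sets $utS^+$ with $u\notin N_1$ lie in $tS^-$, the complement of $tS^+$. So the term with $u=1$ satisfies $t(x-y_1)\in tV^-$. Thus $x-y_1\in D$, which gives the contradiction $x\in V_{m-1}^+$.

Now take any $x\in(V^+)^{I(1)}$ outside $V_{m_0}^+$. By the claim, the vectors $U^jx$ are linearly independent. Hence $x$ has non-zero image in $J^0(V)$.
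\end{proof}

For $\chi\neq\chi^s$, the second lemma amounts to the fact that the kernels of the two Iwahori-Hecke operators meet trivially \cite[Proposition 3.3]{ab}.

\begin{lemma}\label{iwahori}
For every $\chi$, the representation $\ind_{IZ}^G\chi$ embeds in $V_{\sigma(\chi)}\oplus V_{\sigma(\chi^s)}$.
\end{lemma}

\begin{proof}
Let $v$ and $v'$ generate the $I(1)$-invariants of $\sigma(\chi)$ and $\sigma(\chi^s)$. Consider the map
\[g\otimes1\mapsto(gv,\ g\beta v').\]
The coset $gIZ$ is the oriented edge from $go$ to $g\beta o$. A non-zero vector of $\ind_{IZ}^G\chi$ is supported on finitely many oriented edges, and the forest that they span has a leaf $a$. At most one edge of the support starts at $a$, at most one ends at $a$, and at least one of these exists. So one of the two components of the image is non-zero at $a$.
\end{proof}

Let $V\in\Mod_\zeta^{\rm fp}$ be non-admissible. By Lemma \ref{nonadm} and Proposition \ref{embed}, it contains $V_\sigma$ for some $\zeta$-weight $\sigma$. A representation $X$ as in case (2) of the theorem is a quotient of a countable direct sum of representations $\ind_{IZ}^G\chi$ in $\Mod_\zeta$. By Lemma \ref{iwahori} and Theorem \ref{thm-self}, $X$ is a subquotient of $V_\sigma$, and hence of $V$.

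The two cases exclude each other. Indeed, $V_\sigma$ is not admissible, whereas a subquotient of an admissible representation is admissible because $k[[I(1)]]$ is noetherian.\qed

\subsection{Proof of Theorem \ref{thm-main}}

Replacing $\mathcal A$ by its opposite if necessary, we may assume that $\Phi$ is covariant.

(1) Put $E=\Phi(V_\sigma)$, and suppose that $E\neq0$. By Theorem \ref{thm-self} and exactness, $E^{\oplus3}$ is a subquotient of $E$. Considering the middle summand, we find subobjects
\[0\subsetneq R_1\subset S_1\subsetneq E\quad\text{with}\quad S_1/R_1\simeq E.\]
Repeating this inside $S_1/R_1$, and so on, gives infinite chains $R_1\subsetneq R_2\subsetneq\cdots$ and $S_1\supsetneq S_2\supsetneq\cdots$. Then $E$ is neither noetherian nor artinian, contrary to our hypothesis. So $E=0$.

By Theorem \ref{thm-self} again, $\Phi(V_{\sigma'})=0$ for every $\zeta$-weight $\sigma'$. A finitely generated object of $\Mod_\zeta$ is a quotient of $\ind_{K\Lambda}^GX_0$ for a finite dimensional subrepresentation $X_0$. This compact induction has a finite filtration whose graded pieces have the form $V_{\sigma'}$. Hence $\Phi$ kills it, and all its quotients.

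(2) Suppose that $X$ and $Y$ are finitely presented and that $X\simeq S/R$ with $R\subset S\subset Y$. We may take $S$ to be finitely generated. Then $S$ is the image of a map in $\Mod_\zeta^{\rm fp}$, and $R$ is the kernel of $S\to X$. By Shotton's theorem, both are finitely presented. So $\Phi(X)$ is a subquotient of $\Phi(Y)$.

By Theorem \ref{thm-dich}, each $\Phi(V_\sigma)$ is therefore a subquotient of $\Phi(V)$, and so is noetherian or artinian. The proof of (1) now applies within $\Mod_\zeta^{\rm fp}$.\qed

\subsection{A remark on $\pi_r$, and two questions}\label{pir}

Let $\pi_r$ be as in the main theorem of \cite{aj}, with $F\neq\Qp$. It is finitely presented by \cite[Proposition 3.1]{aj}, and it is not admissible by \cite[Theorem 1.2]{aj}. By Theorem \ref{thm-dich}, the universal module of which it is a quotient reappears among its subquotients, and so does $\pi_r^{\oplus\mathbb N}$. The same happens after imposing any finite set of further relations, for as long as the $I(1)$-invariants remain infinite dimensional.

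Two questions are not settled here. We do not know whether, in Theorem \ref{thm-dich} (2), one can drop the condition of being generated by $I(1)$-invariants. Nor have we treated $\GL_n(\Qp)$ for $n\geq3$, where the reduction to Levi subgroups of semisimple rank one gives no information.

\end{document}
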